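\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Bott vanishing for toric vector bundles]
{Multiplication maps and Bott vanishing for toric vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sO}{\mathcal O}
\newcommand{\sV}{\mathcal V}
\newcommand{\Om}{\widetilde\Omega^a_X(\log B)}
\newcommand{\pr}{\operatorname{pr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\begin{document}

\begin{abstract}
We extend the logarithmic Bott vanishing theorem on toric varieties
from line bundles to toric vector bundles, in every characteristic.
The range of vanishing does not involve the rank. For an ample bundle,
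the cohomology vanishes above the dimension of the weight polytopes at
the fixed points. This bound is optimal.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fujino proved that, for a line bundle $L$ on a toric variety $X$, the
vanishing of $H^i(X,\Om\otimes L^l)$ for one $l>0$ forces that of
$H^i(X,\Om\otimes L)$ \cite[Theorem 1.1]{fujino}. Bott vanishing for
ample $L$ thus becomes a consequence of Serre's theorem. Our aim is a
theorem of this kind for toric vector bundles, with symmetric powers
in the role of $L^l$. Some degrees have to be given up, since the ample
bundle $T_{\mathbb P^n}$ has
$H^{n-1}(\mathbb P^n,\Omega^n\otimes T_{\mathbb P^n})\ne0$. We show that
the loss is bounded by a local invariant $\delta(\sE)$, the largest
dimension of a weight polytope of the bundle $\sE$.

\begin{thm}[Main theorem I]\label{main}
Let $X$ be a projective toric variety over a field of any
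characteristic, $B$ a reduced torus invariant Weil divisor, and $\sE$ a
toric vector bundle on $X$. Let $q\geq0$. Suppose that for every
coherent sheaf $\sF$ we have
\begin{equation}\label{qample}
H^i(X,\sF\otimes S^l\sE)=0\quad\text{for $i>q$ and $l\gg0$}.
\end{equation}
Then
$$
H^i(X,\Om\otimes\sE)=0\quad\text{for $i>q+\delta(\sE)$ and $a\geq0$}.
$$
In particular, if $\sE$ is ample, these groups vanish for
$i>\delta(\sE)$.
\end{thm}

The terms in this statement have the following meaning.

\begin{defn}\label{defdelta}
Let $X=X(\Delta)$ be a toric variety with torus $T$ and character
lattice $M$. A {\em toric vector bundle} is a $T$-equivariant vector
bundle $\sE$ on $X$. Let $r$ be its rank and $E$ the space of invariant
sections of $\sE|_T$. For each cone $\sigma\in\Delta$ there are a basis
$e_1,\dots,e_r$ of $E$ and $u_1,\dots,u_r\in M$ with
\begin{equation}\label{local}
\sE|_{U_\sigma}=\bigoplus_{j=1}^r\sO_{U_\sigma}\,x^{u_j}e_j
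\end{equation}
on the affine chart $U_\sigma$ (see \cite{klyachko}). The linear
functions $u_j|_\sigma$ are unique up to order. Their convex hull is
the {\em weight polytope} of $\sE$ at $\sigma$, and $\delta(\sE)$ is the
maximum of the dimensions of these polytopes. If $X$ is complete, only
the maximal cones matter, and there the $u_j$ are, up to a common sign,
the weights of $T$ on the fiber over the fixed point.

Following \cite{totaro-q}, we call $\sE$ {\em $q$-ample} if it satisfies
(\ref{qample}). Thus $0$-ample means ample \cite{hartshorne}. Finally,
$\Om$ is the direct image of $\Omega^a(\log B)$ from the non-singular
locus of $X$.
\end{defn}

Line bundles have $\delta=0$, so Theorem \ref{main} contains Fujino's
vanishing theorem. We deduce it from Theorem \ref{descent}, which holds
on every toric variety, treats one degree at a time, and is exactly the
implication of \cite[Theorem 1.1]{fujino} in rank one.

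We always have $\delta(\sE)\leq r-1$, but the difference can be
arbitrarily large. For instance, $\delta$ is controlled by the
structure group. Recall that a {\em toric principal $G$-bundle} is a
principal $G$-bundle with a lift of the $T$-action that commutes with
$G$.

\begin{cor}[Reductive groups]\label{reductive}
Let $X$ and $B$ be as in Theorem \ref{main}, and let $\mathcal P$ be a
toric principal $G$-bundle, where $G$ is a connected reductive group
of semisimple rank $d$. Let $R$ be any finite dimensional
representation of $G$. If $\sE=\mathcal P\times^GR$ is $q$-ample, then
$H^i(X,\Om\otimes\sE)=0$ for $i>q+d$.
\end{cor}

Tensor operations do not increase $\delta$. So a single bound serves
for all of them.

\begin{cor}[Tensor powers]\label{tensor}
Let $X$ and $B$ be as in Theorem \ref{main}, $\sE$ a toric vector
bundle, and $L$ a toric line bundle. Let $\sG$ be a toric quotient
bundle of a toric subbundle of
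$\sE^{\otimes m}\otimes(\sE^*)^{\otimes m'}\otimes L$. If $\sG$ is ample,
then $H^i(X,\Om\otimes\sG)=0$ for $i>\delta(\sE)$. In particular, if
$\sE$ is ample, then
$$
H^i(X,\Om\otimes\sE^{\otimes m})=0
\quad\text{for $i>\delta(\sE)$ and all $m\geq1$}.
$$
\end{cor}

Let us compare this with earlier work. In rank one, Fujino's theorem
has been extended to more general twists by Wei \cite{wei}, and to
varieties with suitable endomorphisms by Kawakami and Totaro
\cite{kt,totaro-log}. In higher rank, the closest results are those of
Manivel \cite{manivel} and Litt \cite{litt}; see also Arapura
\cite{arapura}. They give $H^i(X,\widetilde\Omega^a_X\otimes\sE)=0$ for
$i\geq r$ when $\sE$ is ample of rank $r$, in characteristic zero, or in
large characteristic if $\sE$ lifts modulo $p^2$. In their versions for
tensor products, each factor of rank $r$ adds up to $r-1$ to the bound.
These results do not require equivariance, whereas ours do. In return
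we need no assumption on the characteristic or on liftings, and we
replace $r-1$ by $\delta(\sE)$, which is an improvement over $\mathbb C$
as well. Altmann, Hochenegger, and Witt \cite{ahw} proved that a toric
sheaf is acyclic if all its saturated invariant subsheaves of rank one
are nef. An ample bundle need not have this property.

Our second main theorem is of Demazure and Kawamata--Viehweg type. It
should be compared with \cite[Corollary 1.7]{fujino}, where
$\sE=\sO_X$.

\begin{thm}[Main theorem II]\label{main2}
Let $X$ be a complete toric variety of dimension $n$ over any field and
$\sE$ a nef toric vector bundle on $X$. Let $D$ be a nef
$\mathbb Q$-Cartier torus invariant $\mathbb Q$-divisor of Iitaka
dimension $\kappa$. Then
\begin{align*}
H^i(X,\sE\otimes\sO_X(\lfloor D\rfloor))&=0
&&\text{for $i>\delta(\sE)$},\\
H^i(X,\sE\otimes\sO_X(K_X+\lceil D\rceil))&=0
&&\text{for $i>n-\kappa+\delta(\sE)$}.
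\end{align*}
\end{thm}

The paper is organized as follows. Section \ref{sec2} proves Theorem
\ref{main}. We attach to $\sE$ a family $W\to S$ over a toric variety
$S$ of cohomological dimension at most $\delta(\sE)$, and a line bundle
$H$ on $W$. The cohomology of $\sE$ embeds in that of $H$ tensored with
a bundle coming from $S$. The multiplication map then replaces $H$ by
$H^l$, as in \cite{fujino}. Section \ref{sec3} treats nef bundles. In
Section \ref{sec4} we show that the bound $q+\delta(\sE)$ is attained
for all values of $q$ and $\delta$, and that Corollary \ref{reductive}
is false without equivariance in every characteristic. We do not know
whether, in characteristic zero, the tensor powers of an arbitrary
ample bundle of rank $r$ satisfy the vanishing for $i\geq r$. Section
\ref{sec5} contains the relative statements.

Toric varieties are normal, and their tori are split. Condition
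(\ref{qample}) can be tested on the negative powers of one ample line
bundle, because every coherent sheaf has a left resolution by finite
sums of these. So the hypotheses and conclusions above are unaffected
by field extension. From now on the ground field $k$ is algebraically
closed.

\section{Multiplication maps and the main vanishing theorem}\label{sec2}

We begin with the facts that we take from \cite{fujino}.

\begin{say}\label{facts}
Let $X=X(\Delta)$ be a toric variety, where $\Delta$ is a fan in
$N_{\mathbb R}$ and $N$ is dual to $M$. For $l\geq1$, multiplication by
$l$ on $N$ defines a finite morphism $F:X\to X$. We use the same letter
for all toric varieties. The map $F$ commutes with toric morphisms, and
$F^*L\simeq L^l$ for every line bundle $L$.
\begin{itemize}
\item[(i)] The sheaf $\Om$ is a direct summand of $F_*\Om$. If $D$ is an
invariant $\mathbb Q$-divisor and $lD$ is integral, then
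$\sO_X(\lfloor D\rfloor)$ is a direct summand of $F_*\sO_X(lD)$
\cite[2.7 and 2.11]{fujino}.
\item[(ii)] If $\pi:X_1\to X$ is a proper birational toric morphism,
then $R\pi_*\sO_{X_1}\simeq\sO_X$ \cite[Lemma 4.2]{fujino}.
\item[(iii)] If $\pi$ is a proper surjective toric morphism and $L$ is a
$\pi$-nef line bundle, then $R^j\pi_*L=0$ for $j>0$
\cite[Theorem 5.3]{fujino}.
\end{itemize}
\end{say}

Up to and including Theorem \ref{descent}, $X$ is an arbitrary toric
variety, $\sE$ is an arbitrary toric vector bundle of rank $r\geq1$, and
$\delta=\delta(\sE)$.

\begin{say}[A piecewise linear map]\label{pl}
Fix a decomposition (\ref{local}) for each $\sigma\in\Delta$. A non-zero
linear form $\xi\in E^*$ maps $\sE\subset E\otimes k(X)$ onto a
fractional ideal $J_\xi\subset k(X)$. On $U_\sigma$ it is generated by
the $x^{u_j}$ with $\xi(e_j)\ne0$. Its order function is
$$
\varphi_\xi(v)=\min\{\langle u_j,v\rangle\mid\xi(e_j)\ne0\},
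\qquad v\in\sigma.
$$
This depends only on $J_\xi$, so it is a well-defined continuous
function on $|\Delta|$. Such functions are the basis of Kaveh and
Manon's description of toric vector bundles \cite{km}.

Let $\xi_0,\dots,\xi_s\in E^*$ be the union, over all $\sigma$, of the
bases dual to the chosen bases of $E$. Write
$\varphi_\nu=\varphi_{\xi_\nu}$ and put
$$
\Phi=(\varphi_0-\varphi_1,\dots,\varphi_0-\varphi_s):
|\Delta|\longrightarrow\mathbb R^s,\qquad Z=\Phi(|\Delta|).
$$
Cut $\sigma$ by the hyperplanes $u_j=u_{j'}$. On each piece, every
component of $\Phi$ has the form $u_j-u_{j'}$. These differences span a
space of dimension at most $\delta$ of linear functions on $\sigma$.
Therefore {\em $Z$ is a finite union of rational polyhedral cones of
dimension at most $\delta$.}

Let $z_1,\dots,z_s$ be the coordinates of $\mathbb R^s$ and set $z_0=0$.
Define
$$
h(v,z)=\min_{0\leq\nu\leq s}(\varphi_\nu(v)+z_\nu)
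\quad\text{on }|\Delta|\times\mathbb R^s.
$$
On the graph of $\Phi$ all the terms of this minimum agree:
\begin{equation}\label{graph}
h(v,z)=\varphi_\nu(v)+z_\nu\quad\text{for all $\nu$, if $z=\Phi(v)$}.
\end{equation}
On $\sigma\times\mathbb R^s$, the function $h$ is the minimum of the
linear functions $u_j+z_\nu$ with $\xi_\nu(e_j)\ne0$. For such $j$ and
$\nu$, consider the cone
$\{h=u_j+z_\nu\}\subset\sigma\times\mathbb R^s$. Let $\mathcal C$ be the
finite set of all these cones, for all $\sigma$, together with their
faces.
\end{say}

\begin{say}[The base $S$]\label{base}
Let $T_1$ be the torus with cocharacter lattice $\mathbb Z^s$ and
coordinates $t_1,\dots,t_s$, and set $t_0=1$. For $t\in T_1$, the linear
map
$$
(t_0\xi_0,\dots,t_s\xi_s):E\longrightarrow k^{s+1}
$$
is injective. Its image defines a morphism from $T_1$ to the
Grassmannian of $r$-planes in $k^{s+1}$. The Pl\"ucker coordinates of
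this morphism are constant multiples of monomials in $t$.

Let $\pr:N_{\mathbb R}\times\mathbb R^s\to\mathbb R^s$ be the projection.
We choose a fan $\Sigma$ with support $Z$ such that:
\begin{itemize}
\item[(a)] the morphism to the Grassmannian extends to $S=X(\Sigma)$;
\item[(b)] $\pr(C)\cap\tau$ is a face of $\tau$ for all
$C\in\mathcal C$ and $\tau\in\Sigma$.
\end{itemize}
To obtain it, take a finite arrangement of rational linear hyperplanes
in $\mathbb R^s$ which contains the coordinate hyperplanes and those
where two distinct Pl\"ucker exponents agree. Enlarge it so that each
$\pr(C)$, and each of the cones making up $Z$, is an intersection of
closed half-spaces of the arrangement. The closed cells contained in
$Z$ then form a fan with the required properties.

By (a), the tautological bundle of the Grassmannian gives a subbundle
$\sV\subset\sO_S^{\oplus(s+1)}$ of rank $r$.
\end{say}

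The variety $S$ may have large dimension, but its cohomological
dimension is small.

\begin{lem}\label{cd}
We have $H^b(S,\sG)=0$ for every $b>\delta$ and every quasi-coherent
sheaf $\sG$.
\end{lem}

\begin{proof}
Give the finite set $\Sigma$ the topology whose open sets are the
subsets closed under taking faces. Sending a point to the cone of its
orbit defines a continuous map $c:S\to\Sigma$. The inverse image of the
smallest neighborhood of $\tau$ is the affine variety $U_\tau$. Hence
$R^jc_*\sG=0$ for $j>0$. The Noetherian space $\Sigma$ has dimension
$\max_\tau\dim\tau\leq\delta$. So Grothendieck's vanishing theorem,
applied to $c_*\sG$, proves the lemma.
\end{proof}

\begin{say}[The family $W$]\label{family}
On $X\times S$ consider the monomial fractional ideal
$$
J=\sum_{\nu=0}^s t_\nu J_{\xi_\nu}\,\sO_{X\times S}.
$$
Its order function is $h$. Let $W$ be the normalized blow-up of $J$,
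with projections $f:W\to X$ and $p:W\to S$. Put $H=J\sO_W$. This is a
line bundle, ample over $X\times S$. The variety $W$ is toric with torus
$T\times T_1$, and every cone of its fan has the form
$C\cap\pr^{-1}(\tau)$ with $C\in\mathcal C$ and $\tau\in\Sigma$. By (b),
{\em each cone of $W$ projects onto a cone of $\Sigma$.} This is the
condition familiar from toric Chow quotients \cite{ksz}.

The maps $t_\nu\xi_\nu:f^*\sE\to H$ together give a surjection
\begin{equation}\label{surj}
f^*\sE^{\oplus(s+1)}\longrightarrow H.
\end{equation}
They also give a map $f^*\sE\to H^{\oplus(s+1)}$. Over $T\times T_1$, its
image lies in the subbundle $p^*\sV\otimes H$. As $W$ is integral, the
same holds everywhere. We obtain a map
$$
\alpha:f^*\sE\longrightarrow p^*\sV\otimes H
$$
between bundles of rank $r$.
\end{say}

In general $\alpha$ is not an isomorphism. The next lemma shows that it
is one on a locus which sees all the cohomology of $X$.

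\begin{lem}\label{section}
There is a toric morphism $\iota:Y\to W$ such that $\iota^*\alpha$ is an
isomorphism and, for $g=f\circ\iota$, the natural map
$\sO_X\to Rg_*\sO_Y$ has a left inverse in the derived category.
\end{lem}

\begin{proof}
Choose a subdivision $\Delta_1$ of $\Delta$ such that every
$\varphi_\nu$ is linear on each cone, and $\Phi$ maps each cone into a
cone of $\Sigma$. The graphs of $\Phi$ over the cones of $\Delta_1$ form
a fan $\Gamma$ in $N_{\mathbb R}\times\mathbb R^s$. Put $X_1=X(\Delta_1)$
and $Y=X(\Gamma)$. Each cone of $\Gamma$ lies in some
$\sigma\times\tau$, and $h$ is linear on it by (\ref{graph}). So it lies
in a cone of $W$, and the identity of $T\times T_1$ extends to
$\iota:Y\to W$.

On a cone $\sigma_1\in\Delta_1$, the map $\Phi$ is the restriction of an
integral linear map. Hence $Y\to X_1$ is a principal $T_1$-bundle,
trivial over each $U_{\sigma_1}$. It is an affine morphism, and
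$\sO_{X_1}$ is the summand of weight zero in the direct image of
$\sO_Y$. Together with \ref{facts} (ii), this gives the left inverse.

Let $\gamma\in\Gamma$ lie over $\sigma\in\Delta$, and let
$\xi_{\nu_1},\dots,\xi_{\nu_r}$ be dual to the basis $e_1,\dots,e_r$
chosen for $\sigma$. Then $\varphi_{\nu_j}=u_j$ on $\sigma$. By
(\ref{graph}), we have $u_j+z_{\nu_j}=h$ on $\gamma$ for every $j$. This
means that each monomial $t_{\nu_j}x^{u_j}$ generates $\iota^*H$ on
$U_\gamma$. In the frame $x^{u_j}e_j$, the components
$\nu_1,\dots,\nu_r$ of $g^*\sE\to\iota^*H^{\oplus(s+1)}$ form the diagonal
matrix with entries $t_{\nu_j}x^{u_j}$. Thus $\iota^*\alpha$ is injective
on every fiber. Since its source and target have the same rank, it is
an isomorphism.
\end{proof}

We can now state the general form of Fujino's implication. If $\sE$ is
a line bundle, we may take $s=0$. Then $S$ is a point, $W=X$, and
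$H\simeq\sE$, so the statement is that of \cite[Theorem 1.1]{fujino}.
The derived pull-back $Lf^*$ is needed only because $\Om$ may fail to
be locally free.

\begin{thm}\label{descent}
Let $X$ be any toric variety, $B$ a reduced torus invariant Weil
divisor, and $\sE$ any toric vector bundle on $X$. Fix $i$ and $a$.
Suppose that for some $l\geq1$ we have
$$
R^jp_*\bigl(Lf^*\Om\otimes H^l\bigr)=0
\quad\text{for $i-\delta(\sE)\leq j\leq i$}.
$$
Then $H^i(X,\Om\otimes\sE)=0$.
\end{thm}

\begin{proof}
Put $\sF=\Om$ and let $F$ be the multiplication map for $l$. By
\ref{facts} (i) and the projection formula,
$$
H^i(X,\sF\otimes\sE)\subset H^i(X,\sF\otimes F^*\sE).
$$
The map $F$ commutes with $f$, $p$, and $\iota$. So $F^*\alpha$ is a map
$$
f^*F^*\sE\longrightarrow p^*F^*\sV\otimes H^l
$$
which becomes an isomorphism on $Y$. It yields maps
\begin{align*}
H^i(X,\sF\otimes F^*\sE)
&\longrightarrow
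\mathbb H^i(W,Lf^*\sF\otimes p^*F^*\sV\otimes H^l)\\
&\longrightarrow
\mathbb H^i(Y,Lg^*(\sF\otimes F^*\sE))
\end{align*}
whose composition is the pull-back by $g$. The composition is injective
by Lemma \ref{section} and the projection formula
$Rg_*Lg^*(-)\simeq(-)\otimes^LRg_*\sO_Y$.

The middle group is computed by the spectral sequence
$$
E_2^{b,j}=H^b\bigl(S,F^*\sV\otimes R^jp_*(Lf^*\sF\otimes H^l)\bigr).
$$
By Lemma \ref{cd}, only the columns $0\leq b\leq\delta$ can be non-zero.
By assumption, the terms with $b+j=i$ in these columns vanish. So the
middle group is zero.
\end{proof}

It remains to transfer positivity from $\sE$ to $H$. We use the fact
that the fibers of $p$ map finitely to $\mathbb P(\sE)$.

\begin{lem}\label{serre}
Assume that $X$ is projective and $\sE$ is $q$-ample. Then for every
coherent sheaf $\sG$ on $W$ we have $R^jp_*(\sG\otimes H^l)=0$ for $j>q$
and $l\gg0$.
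\end{lem}

\begin{proof}
It is enough to prove this near a closed point $y\in S$. The torus $T$
acts on the fiber $W_y$, and we claim that it has only finitely many
orbits there. Let $O(\omega)$ be the $(T\times T_1)$-orbit of a cone
$\omega$ of $W$. By \ref{family}, $\tau=\pr(\omega)$ is a cone of
$\Sigma$. So $p$ induces a surjective homomorphism of tori
$O(\omega)\to O(\tau)$, which corresponds to
$$
(N_{\mathbb R}\times\mathbb R^s)/\mathbb R\omega\longrightarrow
\mathbb R^s/\mathbb R\tau.
$$
Here $\mathbb R\omega$ and $\mathbb R\tau$ denote linear spans. The
kernel of this map is the image of $N_{\mathbb R}$. Hence each fiber of
$O(\omega)\to O(\tau)$ is a finite union of $T$-orbits, which proves the
claim.

For $c\in k^{s+1}$ consider the $T$-equivariant map
$$
\beta_c=\sum_\nu c_\nu t_\nu\xi_\nu:f^*\sE\longrightarrow H.
$$
By (\ref{surj}), the $c$ for which $\beta_c$ vanishes at a given closed
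point form a proper linear subspace. This subspace depends only on the
$T$-orbit of the point. So a general $\beta_c$ is surjective along
$W_y$. Since $p$ is proper, it is surjective on $p^{-1}(U)$ for an affine
neighborhood $U$ of $y$. It defines a morphism
$$
\mu:p^{-1}(U)\longrightarrow\mathbb P(\sE)\times U
$$
over $X\times U$ with $\mu^*\sO(1)\simeq H$. The morphism $\mu$ is proper,
and it is finite because $H$ is ample over $X\times U$. Therefore
$$
H^j(p^{-1}(U),\sG\otimes H^l)\simeq
H^j(\mathbb P(\sE)\times U,\mu_*\sG\otimes\sO(l)).
$$

Let $A$ be ample on $X$. The coherent sheaf $\mu_*\sG$ has a left
resolution by finite sums of line bundles $A^{-m}\otimes\sO(-b)$. For
$l\geq b$, the $j$-th cohomology of $A^{-m}\otimes\sO(l-b)$ is
$$
H^j(X,A^{-m}\otimes S^{l-b}\sE)\otimes_k\sO(U).
$$
It vanishes for $j>q$ and $l\gg0$. Since the cohomological dimension is
finite, only finitely many terms of the resolution matter. The lemma
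follows.
\end{proof}

\begin{say}[Proof of Theorem \ref{main}]\label{proofmain}
Put $\sF=\Om$. The sheaf $R^jp_*(Lf^*\sF\otimes H^l)$ is filtered by
subquotients of
$$
R^{j+b}p_*(L_bf^*\sF\otimes H^l),\qquad b\geq0.
$$
These are zero if $j+b>\dim W$. We apply Lemma \ref{serre} to the
coherent sheaves $L_bf^*\sF$ with $0\leq b\leq\dim W$. It gives an $l$
such that $R^jp_*(Lf^*\sF\otimes H^l)=0$ for all $j>q$. Now Theorem
\ref{descent} applies to every $i>q+\delta(\sE)$.
\end{say}

\begin{say}[Proof of Corollary \ref{reductive}]
Decompose $R$ into weight spaces for the maximal central torus $G_0$ of
$G$. A direct summand of a $q$-ample bundle is $q$-ample. So we may
assume that $G_0$ acts on $R$ by a character. At a fixed point $x$ of
$X$, the torus $T$ acts on $\mathcal P_x\simeq G$ through a homomorphism
$T\to G$. Its image lies in a maximal torus $T_G$. The weights of $T$ on
the fiber of $\sE$ are the pull-backs of the weights of $T_G$ on $R$.
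The differences of the latter are characters of $T_G/G_0$, a torus of
dimension $d$. Thus $\delta(\sE)\leq d$, and we apply Theorem \ref{main}.
\end{say}

\begin{say}[Proof of Corollary \ref{tensor}]
At a fixed point, the difference of two weights of $\sG$ is a sum of
differences of weights of $\sE$. Hence $\delta(\sG)\leq\delta(\sE)$, and
Theorem \ref{main} gives the first assertion. The second follows
because tensor powers of an ample bundle are ample in every
characteristic \cite{hartshorne,barton}.
\end{say}

\section{Variants for nef bundles}\label{sec3}

For nef bundles, \ref{facts} (iii) takes the place of Lemma
\ref{serre}.

\begin{lem}\label{demazure}
If $X$ is complete and $\sE$ is a nef toric vector bundle, then
$H^i(V,\sE|_V)=0$ for $i>\delta(\sE)$ and every orbit closure
$V\subset X$.
\end{lem}

\begin{proof}
First let $V=X$. By (\ref{surj}), $H$ is a quotient of the pull-back of
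a nef bundle, so it is $p$-nef. The toric morphism $p$ is proper and
surjective. Hence $R^jp_*H=0$ for $j>0$, and we apply Theorem
\ref{descent} with $a=0$ and $l=1$.

In general, choose a subtorus of $T$ which maps isomorphically onto the
torus of $V$. It makes $\sE|_V$ a nef toric vector bundle. Its weight
polytopes at the fixed points are linear images of those of $\sE$. So
$\delta(\sE|_V)\leq\delta(\sE)$, and the first case applies.
\end{proof}

\begin{say}[Proof of Theorem \ref{main2}]\label{proofmain2}
Take $l$ such that $lD$ is Cartier. By \ref{facts} (i),
$$
H^i(X,\sE\otimes\sO_X(\lfloor D\rfloor))\subset
H^i(X,F^*\sE\otimes\sO_X(lD)).
$$
The bundle on the right is nef, and its weight polytopes are dilated
translates of those of $\sE$. So Lemma \ref{demazure} gives the first
assertion.

For the second, let $P\subset M_{\mathbb R}$ be the polytope of $D$. It
has dimension $\kappa$. Choose a rational point $u$ in its relative
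interior. Since $D$ is nef, the function
$$
\psi(v)=\langle u,v\rangle-\min_{w\in P}\langle w,v\rangle
$$
is linear on each cone of $\Delta$, and its values on the primitive ray
generators are the coefficients of $D_u=D+\operatorname{div}(x^u)$. It is
non-negative and vanishes exactly on the subspace $N_0=(P-u)^\perp$,
which has dimension $n-\kappa$. In particular, $\sigma\cap N_0$ is a face
of $\sigma$ for every $\sigma\in\Delta$.

Let $B_0$ be the sum of the invariant prime divisors whose rays lie in
$N_0$. For a small rational $\varepsilon>0$, the divisor
$D'=D-\varepsilon D_u$ is nef. If $lD'$ is Cartier, then comparing
coefficients gives $\lfloor D'-\frac1lB_0\rfloor=K_X+\lceil D\rceil$. By
\ref{facts} (i), it is enough to show that
$$
H^i(X,\sG\otimes\sO_X(-B_0))=0\quad\text{for }i>n-\kappa+\delta(\sE),
$$
where $\sG=F^*\sE\otimes\sO_X(lD')$.

Let $C^j=\bigoplus\sO_{V(\tau)}$, where $\tau$ runs over the
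$j$-dimensional cones of $\Delta$ contained in $N_0$ and $V(\tau)$ is the
orbit closure. The restriction maps, with incidence signs, form a
complex
$$
0\to\sO_X(-B_0)\to C^0\to\cdots\to C^{n-\kappa}\to0.
$$
It is exact. Indeed, on $U_\sigma$ the part of $C^\bullet$ of degree
$m\in\sigma^\vee\cap M$ is the augmented cochain complex of a
cross-section of the cone $\sigma\cap N_0\cap m^\perp$. This is exact
unless that cone is $\{0\}$, which happens precisely when $x^m$ vanishes
along $B_0\cap U_\sigma$. Tensoring with $\sG$ and applying Lemma
\ref{demazure} to each $C^j$, we finish the proof.
\end{say}

The same lemma extends one of Mavlyutov's vanishing theorems
\cite[Theorem 2.4]{mavlyutov} to higher rank in the non-singular case.

\begin{cor}
Let $X$ be a non-singular complete toric variety, $B$ a reduced torus
invariant divisor, and $\sE$ a nef toric vector bundle. Then
$H^i(X,\Omega^a_X(\log B)\otimes\sE)=0$ for $i>a+\delta(\sE)$.
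\end{cor}

\begin{proof}
Taking residues gives a resolution
$0\to\Omega^a_X(\log B)\to C^0\to\cdots\to C^a\to0$ with
$C^j=\bigoplus\wedge^{a-j}(M\cap\tau^\perp)\otimes\sO_{V(\tau)}$. Here
$\tau$ runs over the $j$-dimensional cones with no ray belonging to $B$.
In toric coordinates, the sum of these complexes over $a$ is a tensor
product of complexes in one variable, which shows exactness. Now use
Lemma \ref{demazure}.
\end{proof}

\section{Sharpness of the vanishing theorems}\label{sec4}

The first example shows that the range in Theorem \ref{main} cannot be
enlarged for any values of $q$ and $\delta$. Nef toric vector bundles
with higher cohomology are well known (cf.~\cite{hmp}).

\begin{ex}
Fix $d,q\geq0$. Let $X=\mathbb P^{d+1}\times\mathbb P^q$ and $n=d+q+1$.
Let $B$ and $0\leq a\leq n$ be arbitrary. Choose $m$ such that
$$
\sG=\Omega^a_X(\log B)^*\otimes\sO_X(K_X)\otimes\sO(m,m)
$$
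has a non-zero section. Then choose $l>m$ with $H^0(X,\sG(-l,0))=0$, and
put
$$
\sE=(F^*T_{\mathbb P^{d+1}})(-m)\boxtimes\sO(-m).
$$
The first factor is a quotient of $\sO(l-m)^{\oplus(d+2)}$, so it is
ample. By the K\"unneth formula, $\sE$ is $q$-ample. Its weight polytopes
at the fixed points are $d$-simplices, so $\delta(\sE)=d$. The Euler
sequence gives
$$
0\to\sG\otimes\pr_1^*F^*\Omega^1_{\mathbb P^{d+1}}\to
\sG(-l,0)^{\oplus(d+2)}\to\sG\to0.
$$
Hence the first term has non-zero $H^1$. By Serre duality,
$$
H^{q+d}(X,\Omega^a_X(\log B)\otimes\sE)\ne0.
$$
\end{ex}

Next we give bundles of large rank with $\delta=1$.

\begin{ex}
Let $r\geq2$. Take a non-singular projective toric variety $X$ with
pairwise disjoint invariant prime divisors $D_0,\dots,D_r$. One obtains
such varieties in every dimension at least two by blowing up fixed
points. Choose $r+1$ general linear forms on $k^r$, and let $\sE$ be the
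kernel of the induced surjection
$\sO_X^{\oplus r}\to\bigoplus_j\sO_{D_j}$. Near $D_j$ it is
$\sO^{\oplus(r-1)}\oplus\sO(-D_j)$, so $\delta(\sE)=1$. An equivariant
endomorphism of $\sE$ preserves $r+1$ general hyperplanes in $k^r$ and is
therefore a scalar. Thus $\sE$ is indecomposable as a toric vector
bundle. For its ample twists, Theorem \ref{main} gives vanishing in all
degrees $i\geq2$, while the bound by the rank gives only $i\geq r$.
\end{ex}

The conclusion of Corollary \ref{reductive} makes sense for any
principal bundle. So one may hope to remove equivariance altogether.
The last example shows that this is impossible in every characteristic.

\begin{ex}
A symplectic form on $k^6$ defines the null correlation bundle
$\mathcal N$ on $\mathbb P^5$. It is a symplectic bundle of rank four,
with exact sequences
\begin{gather*}
0\to\sO(-1)\to\Omega^1(1)\to\mathcal N\to0,\\
0\to\mathcal N(-1)\to\Omega^2(2)\to\wedge^2\mathcal N\to0.
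\end{gather*}
Since $\Omega^2(3)$ is globally generated, $\sE=(\wedge^2\mathcal N)(2)$
is ample. It is associated to a principal bundle for
$\mathrm{Sp}_4\times\mathbb G_m$, which has semisimple rank two. The first
sequence shows that $H^2(\mathcal N(-3))=H^3(\mathcal N(-3))=0$. The
second then gives
$H^2((\wedge^2\mathcal N)(-2))\simeq H^2(\Omega^2)\simeq k$. As
$\sE^*\simeq(\wedge^2\mathcal N)(-2)$, Serre duality yields
$H^3(\mathbb P^5,\Omega^5\otimes\sE)\ne0$.
\end{ex}

\section{Appendix: The relative case}\label{sec5}

Theorem \ref{descent} does not require completeness, so it also gives
relative statements.

\begin{thm}
Let $\pi:X\to X_0$ be a proper surjective toric morphism and $\sE$ a
toric vector bundle on $X$. Let $i>\delta(\sE)$.
\begin{itemize}
\item[(1)] If $\sE$ is $\pi$-ample and $B$ is a reduced torus invariant
Weil divisor, then $R^i\pi_*(\Om\otimes\sE)=0$.
\item[(2)] If $\sE$ is $\pi$-nef and $D$ is a $\pi$-nef
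$\mathbb Q$-Cartier torus invariant $\mathbb Q$-divisor, then
$R^i\pi_*(\sE\otimes\sO_X(\lfloor D\rfloor))=0$.
\end{itemize}
\end{thm}

\begin{proof}
Restriction to an invariant open subset does not increase $\delta$, so
we may assume that $X_0$ is affine. Then $p$ is the composition of the
proper surjective toric morphism $W\to X_0\times S$ with an affine
morphism.

In case (1), the surjection (\ref{surj}) defines a morphism
$W\to\mathbb P(\sE^{\oplus(s+1)})\times S$. It is finite because $H$ is
ample over $X\times S$. Since $\sE^{\oplus(s+1)}$ is $\pi$-ample, $H$ is
ample over $X_0\times S$. By Serre's theorem, the conclusion of Lemma
\ref{serre} holds with $q=0$, and we argue as in \ref{proofmain}.

In case (2), the first step of \ref{proofmain2} reduces us to $D=0$. By
(\ref{surj}), $H$ is nef over $X_0\times S$. So \ref{facts} (iii) gives
$R^jp_*H=0$ for $j>0$, and we apply Theorem \ref{descent} with $a=0$ and
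$l=1$.
\end{proof}

\end{document}
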